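\documentclass{elsarticle}

\makeatletter
\def\ps@pprintTitle{%
 \let\@oddhead\@empty
 \let\@evenhead\@empty
 \def\@oddfoot{\centerline{\thepage}}%
 \let\@evenfoot\@oddfoot}
\makeatother
\usepackage{enumerate}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[a4paper,margin=3.5cm]{geometry}
\usepackage{hyperref}

\def\cA{\mathscr{A}}
\def\ZZ{\mathbb{Z}}
\def\RR{\mathbb{R}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\begin{frontmatter}
\title{{\large\textbf{A short proof of the generalized Fuchs theorem over $p$-adic polyannuli}}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
A finite projective differential module satisfying the Robba condition on an open $p$-adic polyannulus splits along any Liouville partition of its exponent. This is due to Kedlaya and Shiho in dimension one and to Wang in general. We give a short proof in which the projectors onto the summands are written down directly, as limits of explicit series in the operators $\nabla(t_r\partial_{t_r})$. The proof needs no Quillen--Suslin theorem, no auxiliary category and no gluing of local decompositions.
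\end{abstract}
\begin{keyword}
$p$-adic differential equations; $p$-adic exponents; Robba condition; polyannuli
\end{keyword}
\end{frontmatter}

\section*{Introduction}

We work over a field $K$ of characteristic $0$, complete for a nonarchimedean absolute value with residue characteristic $p>0$. For a differential module on an annulus over $K$, the Robba condition plays the role of regularity. Christol and Mebkhout \cite{CM} attached an exponent to such a module and proved the $p$-adic Fuchs theorem: in the absence of Liouville differences in the exponent, the connection has constant coefficients in some basis. Dwork \cite{Dwo} found a second approach, through the action of the $p$-power roots of unity; see also \cite[Chapter 13]{Ked1}. Gachet carried this approach over to several variables.

\begin{thm}[{\cite[p.~216]{Gac}}]\label{gachet}
Suppose that a finite free differential module on an open polyannulus satisfies the Robba condition and has an exponent $A$ with $p$-adic non-Liouville differences. Then it is a direct sum indexed by the classes of $A$ modulo $\ZZ^n$. The summand attached to the class of $a=(a^1,\dots,a^n)$ has a basis in which each $\nabla(t_r\partial_{t_r})$ acts by a matrix over $K$ whose only eigenvalue is $a^r$.
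\end{thm}

In dimension one, Kedlaya \cite[Theorem 3.4.22]{Ked2}, with a proof completed by Kedlaya and Shiho \cite{KS}, showed that a decomposition survives when Liouville differences are allowed inside the parts of a partition of $A$. Wang extended this to polyannuli and to projective modules.

\begin{thm}[{\cite[Corollary 3.15]{Wan1}}]\label{wang}
Suppose that a finite projective differential module $P$ on an open polyannulus satisfies the Robba condition, and that $\cA_1,\dots,\cA_q$ is a Liouville partition of an exponent of $P$. Then there is exactly one decomposition $P=P_1\oplus\dots\oplus P_q$ into differential modules such that each $P_g$ has an exponent weakly equivalent to $\cA_g$.
\end{thm}

Wang's proof begins with a Quillen--Suslin theorem for thin polyannuli and sets up an abelian category of germs of modules with an action of roots of unity. Following \cite{Ked2,KS}, it then finds a nontrivial splitting in that category, obtains the right exponents by induction on the rank, and deduces horizontality from uniqueness. Finally the local splittings are glued, and the process is repeated one direction at a time. The sequel \cite{Wan2} builds on this result, and we know of no other proof.

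In this paper we prove Theorem \ref{wang} by comparing two approximations to the projector onto $P_g$. One expects $P_g$ to be the part of $P$ on which $D=(\nabla(t_r\partial_{t_r}))_r$ has spectrum $\cA_g+\ZZ^n$. These sets are all dense in $\ZZ_p^n$, but their reductions modulo $p^k$ are disjoint if we allow only short integer translations. Evaluating the characteristic functions of the resulting sets at $D$ gives operators $E_{g,k}$. They are defined on all of $P$ and commute with the connection, but they are only $K$-linear. On the other hand, a basis of eigenvectors for the $p^k$-th roots of unity gives projectors $\pi_{g,k}$. These are linear over the ring of functions, but they depend on choices and need not be horizontal. One estimate, Lemma \ref{key}, shows that $E_{g,k}-\pi_{g,k}$ tends rapidly to $0$. The existence of the decomposition, its uniqueness and the exponents of the summands all follow from it. The required bases come from Dwork's determinant argument. Applied to linear forms as well as to vectors, that argument shows that $P$ is free on \emph{every} closed subpolyannulus, and so it replaces the Quillen--Suslin theorem.

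Several ingredients are borrowed. The growth estimate in Section 2 and its proof are due to Dwork and Robba \cite{DR}; we include the proof for completeness. Averaging over roots of unity, choosing an exponent digit by digit, and comparing exponents by expanding a determinant belong to Dwork's method, as presented in \cite[Theorems 13.5.5 and 13.5.6]{Ked1} and \cite{Gac,Wan1}. The idea of passing to the limit in the $\pi_{g,k}$ comes from \cite{Ked2,KS} and \cite[Lemma 3.8]{Wan1}. That the exponents fill a whole weak equivalence class is shown in the appendix of \cite{Wan2}. What appears to be new is the comparison with the $E_{g,k}$ and the direct construction of bases of projective modules.

The paper is organized as follows. Section 1 fixes the definitions. Section 2 constructs and bounds the projectors onto the eigenspaces of the roots of unity. Section 3 proves Theorem \ref{wang} and then derives Theorem \ref{gachet}, for projective modules.

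\subsection*{Conventions}
\begin{enumerate}[(1)]
\item We normalize $|p|=p^{-1}$. The group of $p^k$-th roots of unity in $K^{\mathrm{alg}}$ is $\Gamma_k$, and $\Gamma=\bigcup_k\Gamma_k$. For $\zeta\in\Gamma^n$ and $a=(a^1,\dots,a^n)\in\ZZ_p^n$, put $\zeta^a=\prod_r\zeta_r^{a^r}$. For $j\in\ZZ^n$, put $t^j=\prod_rt_r^{j_r}$ and $|j|=\max_r|j_r|$.
\item We fix an open polysegment $I\subset\RR^n_{>0}$, that is, a product of nonempty open intervals. The letter $J$ always denotes a product $\prod_r[\alpha_r,\beta_r]\subset I$ with $\alpha_r<\beta_r$. We write $J^+=\prod_r[\alpha_r/\eta,\eta\beta_r]$, where $\eta>1$ is chosen so that $J^+\subset I$.
\item The letter $C$ denotes a constant greater than $1$, which may change at each occurrence. It may depend on $J$, $\eta$ and the other fixed data, but not on the indices $k,s$, nor on the element or residue class in terms of which an estimate is stated.
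\item A sequence of real numbers $\varepsilon_k\geq0$ is \emph{negligible} if $\varepsilon_k^{1/k}\to0$. In that case $C^k\varepsilon_k$ and $\sup_{l\geq k}\varepsilon_l$ are negligible too.
\item The norm of a vector or matrix is the maximum of the norms of its entries.
\end{enumerate}

\section{Preliminaries}
\subsection{Notations and basic facts}

Let $R$ (resp.\ $R_J$) be the ring of series $f=\sum_{j\in\ZZ^n}f_jt^j$ over $K$ such that $|f_j|\rho^j\to0$ for all $\rho\in I$ (resp.\ $\rho\in J$). The Gauss norms $|f|_\rho=\max_j|f_j|\rho^j$ are multiplicative, so these rings are domains. The ring $R_J$ is complete for
\[
|f|_J=\max_{\rho\in J}|f|_\rho=\max_j|f_jt^j|_J,
\]
where the first maximum is attained at a vertex of $J$, and $R=\bigcap_JR_J$. We have $|t^j|_J\leq\eta^{-|j|}|t^j|_{J^+}$. Hence, if $h$ is a subseries of $f\in R_{J^+}$ involving only monomials $t^j$ with $|j|\geq d$, then
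\begin{equation}\label{tail}
|h|_J\leq\eta^{-d}|f|_{J^+}.
\end{equation}

Write a finite projective $R$-module as $P=\epsilon R^N$ with $\epsilon$ an idempotent matrix. Then $P_J=P\otimes_RR_J=\epsilon R_J^N$ inherits the norms $|\cdot|_\rho$ and $|\cdot|_J$, and is complete for the latter. We have $P=\bigcap_JP_J$, and a sequence in $P$ which is Cauchy for every $|\cdot|_J$ converges in $P$. Each $x\in P_J$ is a combination of the columns of $\epsilon$ with coefficients of norm at most $|x|_J$. So the operator norm of an $R_J$-linear map on $P_J$ is at most the largest norm of its values on these columns. In particular, another choice of $\epsilon$ gives an equivalent norm on $P_J$.

By a \emph{differential module} we mean a finite projective $R$-module $P$ with an integrable connection $\nabla$. Put $\nabla_r=\nabla(\partial_{t_r})$ and $D_r=t_r\nabla_r$. The $D_r$ commute, and they act continuously on each $P_J$. We have $\binom{D_r}{s}=t_r^s\nabla_r^s/s!$, and the Leibniz rule reads
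\begin{equation}\label{leibniz}
\binom{D_r}{s}(fx)=\sum_{i=0}^s\Bigl(\sum_j\binom{j_r}{i}f_jt^j\Bigr)\binom{D_r}{s-i}x.
\end{equation}

\begin{defn}
A differential module $P$ satisfies the \emph{Robba condition} if
\begin{equation}\label{robba}
\limsup_{s\to\infty}\Bigl|\binom{D_r}{s}x\Bigr|_\rho^{1/s}\leq1\qquad(x\in P,\ \rho\in I,\ 1\leq r\leq n).
\end{equation}
\end{defn}

This is the usual condition that all intrinsic radii equal $1$. Indeed, let $F_\rho$ be the completion of $K(t_1,\dots,t_n)$ for $|\cdot|_\rho$. The spectral norm of $\partial_{t_r}$ on $F_\rho$ is $p^{-1/(p-1)}\rho_r^{-1}=\lim_s|s!|^{1/s}\rho_r^{-1}$. That of $\nabla_r$ on $P\otimes_RF_\rho$ is the maximum of this number and the numbers $\limsup_s|\nabla_r^sx|_\rho^{1/s}$ for $x$ in any basis \cite[Lemma 6.2.5 and Definition 9.4.1]{Ked1}. Note that \eqref{robba} passes to direct summands.

\subsection{Abstract $p$-adic exponents}

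For $a\in\ZZ_p^n$, put
\[
\|a\|_k=\min\{|j|:j\in\ZZ^n,\ j\equiv a\bmod p^k\}.
\]
This function is even and satisfies the triangle inequality. An element $a\in\ZZ_p\setminus\ZZ$ is a \emph{$p$-adic Liouville number} unless $\|a\|_k/k\to\infty$. We write multisubsets of $\ZZ_p^n$ as tuples $A=(a_1,\dots,a_m)$. We say that $A$ has \emph{non-Liouville differences} if no coordinate of any $a_i-a_l$ is a Liouville number.

\begin{defn}
The multisets $A=(a_1,\dots,a_m)$ and $B=(b_1,\dots,b_m)$ are \emph{weakly equivalent} if there are permutations $\sigma_k$ such that $\max_i\|a_i-b_{\sigma_k(i)}\|_k=O(k)$. By the triangle inequality, this is an equivalence relation.
\end{defn}

\begin{defn}
A partition of $A$ is \emph{Liouville in the $r$-th direction} if, for $a,b$ in different parts, $a^r-b^r$ is neither an integer nor a Liouville number. A \emph{Liouville partition} is one obtained from the trivial partition by repeatedly subdividing a part in this way, in directions which may vary. A partition is \emph{separated} if $\|a-b\|_k/k\to\infty$ for all $a,b$ in different parts.
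\end{defn}

Every Liouville partition is separated: two elements of different parts were set apart at some step, in some direction $r$, and $\|a-b\|_k\geq\|a^r-b^r\|_k$. We shall use no other property of Liouville partitions.

\section{The projectors $e_k(a)$}

From now on, $P$ is a differential module of rank $m\geq1$ satisfying the Robba condition. We first recall, following \cite{DR}, why the growth in \eqref{robba} is polynomial.

\begin{lem}\label{wronskian}
Let $L$ be a complete extension of $K$, and let $M$ be the fraction field of the Tate algebra $L\langle X\rangle$, with the Gauss norm. For $u\in M^d$, put $u^{[s]}=(d/dX)^su/s!$, and let $\Lambda_s(u)$ be the span of $u^{[0]},\dots,u^{[s]}$ over the valuation ring of $M$. Then, for $s\geq 1$ and $\ell=\mathrm{lcm}(1,\dots,s)$,
\[
\ell^{d-1}\Lambda_s(u)\subset\Lambda_{d-1}(u).
\]
\end{lem}

\begin{proof}
The inequality $|f^{[i]}|\leq|f|$ holds on $L\langle X\rangle$, and it extends to $M$ by the Leibniz rule and induction on $i$. Hence $\Lambda_i(fu)\subset f\Lambda_i(u)$ for all $i$ and $f\in M^\times$, with equality by symmetry. So we may assume that some coordinate of $u$, say the first, is $1$. This settles the case $d=1$. For $d>1$, write $u^{[1]}=(0,w)$, so that $iu^{[i]}=(0,w^{[i-1]})$. By induction on $d$, for $1\leq i\leq s$ we get
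\[
\ell^{d-1}u^{[i]}\in0\times\ell^{d-2}\Lambda_s(w)\subset0\times\Lambda_{d-2}(w)\subset\Lambda_{d-1}(u).\qedhere
\]
\end{proof}

\begin{prop}[Dwork--Robba]\label{growth}
For $s\geq1$ and $x\in P_J\otimes_KK(\Gamma)$, we have $|\binom{D_r}{s}x|_J\leq Cs^{m-1}|x|_J$.
\end{prop}

\begin{proof}
By \eqref{leibniz}, it is enough to show that $|\binom{D_r}{s}x|_\rho=O(s^{m-1})$ when $x$ is a nonzero column of $\epsilon$ and $\rho$ is a vertex of $J$. Put $x_s=\nabla_r^sx/s!$. The $F_\rho$-span $W$ of the $x_s$ has a basis $x_0,\dots,x_{d-1}$ with $d\leq m$. Write $x_s=\sum_{i<d}c_{s,i}x_i$.

Take $\lambda$ in a finite extension $L$ of $F_\rho$ with $0<|\lambda|<\rho_r$. For $y\in W$, put $T(y)=\sum_s(\lambda X)^s\nabla_r^sy/s!$, and define $T(c)$ for $c\in F_\rho$ in the same way using $\partial_{t_r}$. Then $T(cy)=T(c)T(y)$. We have $T(c)\in L\langle X\rangle$ because $|\partial_{t_r}^sc/s!|_\rho\leq\rho_r^{-s}|c|_\rho$. By \eqref{robba}, the vector $u=T(x)$ lies in $W\otimes_{F_\rho}L\langle X\rangle=L\langle X\rangle^d$. Moreover,
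\[
u^{[s]}=\lambda^sT(x_s)=\sum_{i<d}\lambda^{s-i}T(c_{s,i})\,u^{[i]}.
\]
The vectors $u^{[0]},\dots,u^{[d-1]}$ are linearly independent over $M$, since their determinant is nonzero at $X=0$. By Lemma \ref{wronskian}, the coefficients $\lambda^{s-i}T(c_{s,i})$ therefore have norm at most $|\ell|^{1-d}\leq s^{m-1}$, and so do their constant terms $\lambda^{s-i}c_{s,i}$. Letting $|\lambda|\to\rho_r$, we obtain
\[
\Bigl|\binom{D_r}{s}x\Bigr|_\rho=\rho_r^s|x_s|_\rho\leq s^{m-1}\max_{i<d}\rho_r^i|x_i|_\rho.\qedhere
\]
\end{proof}

For $\zeta\in\Gamma_k^n$ we have $|\zeta_r-1|\leq p^{-1/p^k}$, and $\sup_{s\geq1}s^{m-1}p^{-s/p^k}\leq Cp^{k(m-1)}$. So, for $k\geq1$,
\[
\zeta^*=\prod_{r=1}^n\sum_{s\geq0}(\zeta_r-1)^s\binom{D_r}{s}
\]
converges to an operator of norm at most $C^k$ on $P_J\otimes_KK(\Gamma_k)$. The formal identity $(1+X)^{D}(1+Y)^{D}=(1+X+Y+XY)^{D}$ shows that this is a group action, and \eqref{leibniz} gives $\zeta^*(fx)=f(\zeta t)\zeta^*x$. For $a\in\ZZ_p^n$, define
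\[
e_k(a)=p^{-nk}\sum_{\zeta\in\Gamma_k^n}\zeta^{-a}\zeta^*.
\]
This depends only on $a$ modulo $p^k$, and $e_0(a)=1$. It is a series in the operators $\prod_r\binom{D_r}{s_r}$ whose coefficients are rational numbers, by Galois invariance. Hence it acts on all the $P_J$ compatibly, and thus on $P$. It commutes with the $D_r$ and with all horizontal $R$-linear maps.

We say that $x$ has \emph{weight $a$ at level $k$} if $e_k(a)x=x$, or equivalently if $\zeta^*x=\zeta^ax$ for all $\zeta\in\Gamma_k^n$. It then has weight $a$ at all lower levels. A function has weight $a$ at level $k$ if and only if it involves only monomials $t^j$ with $j\equiv a\bmod p^k$.

\begin{prop}\label{proj}
\begin{enumerate}[(1)]
\item For $a$ running modulo $p^k$, the $e_k(a)$ are orthogonal idempotents with sum $1$. Each $e_k(a)$ is the sum of the $e_{k+1}(b)$ over the classes $b$ modulo $p^{k+1}$ with $b\equiv a\bmod p^k$.
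\item If $x\in P_J$ has weight $a$ at level $k$ and $f\in R_J$, then
\[
e_k(b)(fx)=\Bigl(\sum_{a+j\equiv b\bmod p^k}f_jt^j\Bigr)x.
\]
\item We have $|e_k(a)x|_J\leq C^k|x|_J$ for all $k\geq1$, $a\in\ZZ_p^n$ and $x\in P_J$.
\end{enumerate}
\end{prop}

\begin{proof}
Part (1) follows from the orthogonality of the characters of $\Gamma_k^n$. So does (2), because $\zeta^*(fx)=\sum_j\zeta^{a+j}f_jt^jx$. Part (3) follows from the bound on $\zeta^*$.
\end{proof}

\section{Generalized $p$-adic Fuchs theorem}
\subsection{$p$-adic exponents and frames}

\begin{defn}[{cf.\ \cite[Definitions 3.1 and 3.13]{Wan1}}]\label{exponent}
A multiset $A=(a_1,\dots,a_m)$ is an \emph{exponent of $P$ over $J$} if there are a basis $\mathbf{z}$ of $P_J$ and matrices $S_k\in\mathrm{M}_m(R_J)$, for $k\geq1$, such that:
\begin{enumerate}[(1)]
\item the $i$-th member of $\mathbf{z}S_k$ has weight $a_i$ at level $k$;
\item $|S_k|_J\leq C^k$;
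\item $|\det S_k|_\rho\geq1$ for all $\rho\in J$.\footnote{In the arXiv text of \cite{Wan1} this inequality is printed with the subscript $[\alpha,\beta]$. It is used there for each $\rho$, and is restated in that form in \cite{Wan2}.}
\end{enumerate}
An \emph{exponent of $P$} is an exponent over some $J$.
\end{defn}

It is more convenient to work with the following global notion.

\begin{defn}
A \emph{frame of type $A$} is a sequence of tuples $v_k=(v_{k,1},\dots,v_{k,m})$ in $P$, with $v_{k,i}$ of weight $a_i$ at level $k$, which has the following property. For every $J$ there is $C$ such that, for all large $k$, the tuple $v_k$ is a basis of $P_J$ and
\begin{equation}\label{frame}
C^{-k}\max_i|f_i|_J\leq\Bigl|\sum_if_iv_{k,i}\Bigr|_J\leq C^k\max_i|f_i|_J\qquad(f_1,\dots,f_m\in R_J).
\end{equation}
\end{defn}

\begin{thm}\label{existence}
The module $P$ has a frame. In particular, every $P_J$ is free.
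\end{thm}

\begin{proof}
A nonzero $m\times m$ minor of $\epsilon$ provides $x_1,\dots,x_m\in P$ and $R$-linear forms $y_1,\dots,y_m$ on $P$ with $\det(y_l(x_i))\neq0$. After multiplying $x_1$ by a monomial and a scalar, we may assume that this determinant has constant term $1$.

The constant term is additive in each $x_i$ and in each $y_l$. So, if we write these arguments as finite sums, we can replace each by one of its summands without decreasing the absolute value of the constant term. Doing this successively with the sums of Proposition \ref{proj}(1), we find $a_1,\dots,a_m\in\ZZ_p^n$ such that, with
\[
v_{k,i}=e_k(a_i)x_i,
\]
the constant term of $\det(y_l(v_{k,i}))$ has absolute value at least $1$ for every $k$.

Now fix $k$ and treat the forms in the same way. A linear form $y$ is the sum of its homogeneous components
\[
y^{(b)}=\sum_{c\bmod p^k}e_k(b+c)\circ y\circ e_k(c)\qquad(b\bmod p^k).
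\]
The map $y^{(b)}$ adds $b$ to weights at level $k$. It is $R$-linear, as one checks on homogeneous functions and vectors with Proposition \ref{proj}(2), and $|y^{(b)}(x)|_J\leq C^k|x|_J$ by Proposition \ref{proj}(3). Choose components $y_{k,l}=y_l^{(b_l)}$ such that the matrix $G_k=(y_{k,l}(v_{k,i}))_{l,i}$ has a determinant whose constant term $\gamma_k$ satisfies $|\gamma_k|\geq1$.

The function $\det G_k$ has weight $\sum_ia_i+\sum_lb_l$ at level $k$. As its constant term is nonzero, it involves only monomials $t^j$ with $j\in p^k\ZZ^n$. Given $J$, we have $|G_k|_{J^+}\leq C^k$, so \eqref{tail} yields
\[
|\det G_k-\gamma_k|_J\leq C^k\eta^{-p^k}<1\leq|\gamma_k|
\]
for large $k$. Thus $\det G_k$ has an inverse of norm at most $1$ in $R_J$, and $|G_k^{-1}|_J\leq C^k$ by Cramer's rule. The map $R_J^m\to P_J$ defined by $v_k$ has the left inverse $x\mapsto G_k^{-1}(y_{k,l}(x))_l$. Its cokernel is therefore projective of rank $0$, so the map is bijective. Both it and its inverse have norm at most $C^k$, which is \eqref{frame}.
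\end{proof}

\begin{prop}[{cf.\ \cite[Theorem 13.5.6]{Ked1}, \cite[Appendix]{Wan2}}]\label{compare}
Let $(u_k)$ be a frame of $P$, of type $B$. The following conditions on $A$ are equivalent:
\begin{enumerate}[(1)]
\item $A$ is an exponent of $P$;
\item $A$ is weakly equivalent to $B$;
\item $P$ has a frame of type $A$;
\item $A$ is an exponent of $P$ over every $J$.
\end{enumerate}
\end{prop}

\begin{proof}
(1)$\Rightarrow$(2). Write the polysegment over which $A$ is an exponent in the form $J^+$, and take $\mathbf{z}$ and $S_k$ as in Definition \ref{exponent}. For large $k$ we have $u_k=\mathbf{z}U_k$ with $|U_k^{\pm1}|_{J^+}\leq C^k$. The matrix $T_k=U_k^{-1}S_k$ satisfies $\mathbf{z}S_k=u_kT_k$ and $|T_k|_{J^+}\leq C^k$. Applying $e_k(a_i)$ to the $i$-th member of this equality, we see from Proposition \ref{proj}(2) that the $(l,i)$ entry of $T_k$ has weight $a_i-b_l$ at level $k$. By \eqref{tail}, its norm on $J$ is at most $C^k\eta^{-\|a_i-b_l\|_k}$. Hence
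\[
1\leq|\det S_k|_J\leq C^k|\det T_k|_J\leq C^k\max_\sigma\eta^{-\sum_i\|a_i-b_{\sigma(i)}\|_k},
\]
where $\sigma$ runs over the permutations. Taking logarithms gives (2).

(2)$\Rightarrow$(3). Put $v_{k,i}=t^ju_{k,\sigma_k(i)}$, where $j\equiv a_i-b_{\sigma_k(i)}\bmod p^k$ and $|j|=O(k)$. Since $|t^{\pm j}|_J\leq C^k$, this is a frame of type $A$.

(3)$\Rightarrow$(4). Let $(v_k)$ be such a frame and $\mathbf{z}$ a basis of $P_J$. For $k\geq k_0$, say, we have $v_k=\mathbf{z}V_k$ with $|V_k^{\pm1}|_J\leq p^{ck}$ for some integer $c$. Then $|\det V_k|_\rho\geq p^{-cmk}$ for all $\rho\in J$. Take $S_k=p^{-ck}V_k$ for $k\geq k_0$, and $S_k=S_{k_0}$ for $k<k_0$.

The implication (4)$\Rightarrow$(1) is trivial.
\end{proof}

\subsection{Generalized $p$-adic Fuchs theorem over polyannuli}

Let $\cA_1,\dots,\cA_q$ be a separated partition of $A=(a_1,\dots,a_m)$, and let $g(i)$ be the index of the part containing $a_i$. Leaving aside trivial cases, we assume that the parts are nonempty and that $q\geq2$. Put
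\[
\delta_k=\tfrac12\min\{\|a_i-a_l\|_k:g(i)\neq g(l)\}.
\]
Then $\delta_k/k\to\infty$, so $\eta^{-\delta_k}$ is negligible for every $\eta>1$. By the triangle inequality, the sets
\[
\Omega_{g,k}=\{a+j\bmod p^k:\ a\in\cA_g,\ j\in\ZZ^n,\ |j|<\delta_k\}\qquad(1\leq g\leq q)
\]
are pairwise disjoint. Define
\[
E_{g,k}=\sum_{b\in\Omega_{g,k}}e_k(b):P\longrightarrow P.
\]

\begin{lem}\label{key}
Let $(v_k)$ be a frame of type $A$, and fix $J$. For large $k$, let $\pi_{g,k}$ be the $R_J$-linear projector of $P_J$ which fixes $v_{k,i}$ if $g(i)=g$ and kills it otherwise. Then, for all large $k$ and all $x\in P$,
\[
|E_{g,k}x-\pi_{g,k}x|_J\leq C^k\eta^{-\delta_k}|x|_{J^+}.
\]
\end{lem}

\begin{proof}
Write $x=\sum_if_iv_{k,i}$ with $|f_i|_{J^+}\leq C^k|x|_{J^+}$. By Proposition \ref{proj}(2), the operator $E_{g,k}$ keeps the monomial $t^j$ of $f_i$ if $a_i+j\in\Omega_{g,k}$, and deletes it otherwise. The operator $\pi_{g,k}$ keeps it if $g(i)=g$, and deletes it otherwise. For $|j|<\delta_k$ the two rules agree, since $a_i+j$ then lies in $\Omega_{g(i),k}$ and in none of the other sets. So $E_{g,k}x-\pi_{g,k}x=\sum_i\pm h_iv_{k,i}$, where $h_i$ is a subseries of $f_i$ involving only monomials with $|j|\geq\delta_k$. Now apply \eqref{tail} and \eqref{frame}.
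\end{proof}

Since Liouville partitions are separated, the next theorem contains Theorem \ref{wang}.

\begin{thm}\label{main}
Let $P$ be a finite projective differential module over $R$ satisfying the Robba condition, and let $\cA_1,\dots,\cA_q$ be a separated partition of an exponent $A$ of $P$. Then there is a unique decomposition $P=P_1\oplus\dots\oplus P_q$ into differential modules such that each $P_g$ has an exponent weakly equivalent to $\cA_g$. In fact $\cA_g$ is an exponent of $P_g$ over every $J$, and the projector onto $P_g$ is
\begin{equation}\label{formula}
\Pi_gx=\lim_{k\to\infty}E_{g,k}x.
\end{equation}
\end{thm}

\begin{proof}
\emph{Existence.} By Theorem \ref{existence} and Proposition \ref{compare}, there is a frame $(v_k)$ of type $A$. The shifted sequence $(v_{k+1})$ is also a frame of type $A$. Fix $J$. Lemma \ref{key} compares $E_{g,k}$ with both $\pi_{g,k}$ and $\pi_{g,k+1}$, so
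\[
|\pi_{g,k+1}x-\pi_{g,k}x|_J\leq C^k\eta^{-\delta_k}|x|_{J^+}\qquad(x\in P)
\]
for large $k$. Taking for $x$ the columns of $\epsilon$, we see that the operator norm of $\pi_{g,k+1}-\pi_{g,k}$ on $P_J$ is negligible. Hence $\pi_{g,k}$ converges to an operator $\Pi_g$, and the norm of $\Pi_g-\pi_{g,k}$ is negligible. Like the $\pi_{g,k}$, the $\Pi_g$ are $R_J$-linear orthogonal idempotents with sum $1$.

By Lemma \ref{key} again, \eqref{formula} holds in $P_J$ for $x\in P$. The sequence $E_{g,k}x$ lies in $P$ and depends neither on $J$ nor on the frame. So $\Pi_g$ preserves $P$, and its restriction to $P$ is independent of these choices. It commutes with the $D_r$ because the $E_{g,k}$ do. Thus $P$ is the direct sum of the differential modules $P_g=\Pi_gP$, which satisfy the Robba condition.

\emph{Exponents.} Put $w_{k,i}=\Pi_{g(i)}v_{k,i}$. This vector has weight $a_i$ at level $k$, because $\Pi_{g(i)}$ is horizontal. On every $J$, the norm of
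\[
w_{k,i}-v_{k,i}=(\Pi_{g(i)}-\pi_{g(i),k})v_{k,i}
\]
is negligible. By \eqref{frame}, it follows that $w_k=v_k(1+N_k)$ with $|N_k|_J<1$ for large $k$. As $1+N_k$ is an isometric automorphism of $R_J^m$, the sequence $(w_k)$ is a frame of $P$. Each $w_{k,i}$ lies in $P_{g(i)}$, so those with $g(i)=g$ form a frame of $P_g$ of type $\cA_g$. By Proposition \ref{compare}, $\cA_g$ is an exponent of $P_g$ over every $J$.

\emph{Uniqueness.} Let $P=\bigoplus_gQ_g$, where $Q_g$ has an exponent weakly equivalent to $\cA_g$. By Theorem \ref{existence} and Proposition \ref{compare}, $Q_g$ has a frame of type $\cA_g$. Together these form a frame of $P$ of type $A$, for which $\pi_{g,k}$ is the projector onto $(Q_g)_J$ for all large $k$. By Lemma \ref{key}, the projector onto $Q_g$ is given by \eqref{formula}. Hence $Q_g=P_g$.
\end{proof}

We end by deriving Theorem \ref{gachet}, in the form for projective modules obtained in \cite[Corollary 3.20]{Wan1}.

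\begin{cor}
Suppose that $P$ has an exponent $A$ with non-Liouville differences. Then the partition of $A$ into classes modulo $\ZZ^n$ is separated. The summand attached to the class of $a$ is free over $R$, with a basis in which each $D_r$ acts by a matrix over $K$ whose only eigenvalue is $a^r$.
\end{cor}

\begin{proof}
Elements of different classes differ in some coordinate by a number which is neither an integer nor Liouville. This gives the first assertion. By Theorem \ref{main} and Proposition \ref{compare}, we may then assume that $P$ has a frame $(v_k)$ of type $(a,\dots,a)$. Let $V\subset P$ be the $K$-space of vectors having weight $a$ at every level. It is stable under the $D_r$.

Expand $x\in P$ in the basis $v_{k+1}$ of $P_{J^+}$. By Proposition \ref{proj}(2), the operator $e_k(a)-e_{k+1}(a)$ keeps only monomials $t^j$ with $j\in p^k\ZZ^n\setminus p^{k+1}\ZZ^n$. So, for large $k$,
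\[
|e_k(a)x-e_{k+1}(a)x|_J\leq C^k\eta^{-p^k}|x|_{J^+}.
\]
Hence $e_k(a)x$ converges to an element $e_\infty x$ of $V$, and $|e_\infty v_{k,i}-v_{k,i}|_J$ is negligible. As in the proof of Theorem \ref{main}, the $e_\infty v_{k,i}$ form a basis of $P_J$ for large $k$. The coordinates of any element of $V$ in this basis have weight $0$ at every level, so they are constants. Thus $\dim_KV=m$ and $R_J\otimes_KV=P_J$. This holds for every $J$, so $R\otimes_KV=P$.

Let $\mu\in K^{\mathrm{alg}}$ be an eigenvalue of $D_r$ on $V$. By Proposition \ref{growth}, the series $\sum_s\binom{\mu}{s}X^s$ converges on the open unit disc. This happens only for $\mu\in\ZZ_p$ \cite[Chapter IV, Proposition 7.3]{DGS}. Letting the $r$-th factor of $\Gamma^n$ act on an eigenvector, we get $\zeta^\mu=\zeta^{a^r}$ for all $\zeta\in\Gamma$. Therefore $\mu=a^r$.
\end{proof}

\begin{thebibliography}{Wan25}

\bibitem[CM97]{CM}
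G.~Christol and Z.~Mebkhout.
\newblock Sur le th\'eor\`eme de l'indice des \'equations diff\'erentielles $p$-adiques II.
\newblock {\em Ann. of Math.}, 146(2):345--410, 1997.

\bibitem[DGS94]{DGS}
B.~Dwork, G.~Gerotto, and F.~J. Sullivan.
\newblock {\em An Introduction to $G$-Functions}.
\newblock Annals of Mathematics Studies 133. Princeton University Press, 1994.

\bibitem[DR80]{DR}
B.~Dwork and P.~Robba.
\newblock Effective $p$-adic bounds for solutions of homogeneous linear differential equations.
\newblock {\em Trans. Amer. Math. Soc.}, 259:559--577, 1980.

\bibitem[Dwo97]{Dwo}
B.~Dwork.
\newblock On exponents of $p$-adic differential modules.
\newblock {\em J. Reine Angew. Math.}, 484:85--126, 1997.

\bibitem[Gac99]{Gac}
F.~Gachet.
\newblock Structure fuchsienne pour des modules diff\'erentiels sur une polycouronne ultram\'etrique.
\newblock {\em Rend. Sem. Mat. Univ. Padova}, 102:157--218, 1999.

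\bibitem[Ked10]{Ked1}
K.~S. Kedlaya.
\newblock {\em $p$-adic Differential Equations}.
\newblock Cambridge Studies in Advanced Mathematics 125. Cambridge University Press, 2010.

\bibitem[Ked15]{Ked2}
K.~S. Kedlaya.
\newblock Local and global structure of connections on nonarchimedean curves.
\newblock {\em Compos. Math.}, 151(6):1096--1156, 2015.

\bibitem[KS17]{KS}
K.~S. Kedlaya and A.~Shiho.
\newblock Corrigendum: Local and global structure of connections on nonarchimedean curves.
\newblock {\em Compos. Math.}, 153(12):2658--2665, 2017.

\bibitem[Wan22]{Wan1}
P.~Wang.
\newblock On generalized Fuchs theorem over $p$-adic polyannuli.
\newblock arXiv:2206.13065, 2022.

\bibitem[Wan25]{Wan2}
P.~Wang.
\newblock On generalized Fuchs theorem over relative $p$-adic polyannuli.
\newblock arXiv:2502.05528, 2025.

\end{thebibliography}

\end{document}
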